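# Subseries, Rearrangements, and Sequential Composition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subseries number $\text{ß}_i$ is the least number of subsets of $\omega$ needed so that every conditionally convergent series diverges to $+\infty$ or $-\infty$ on one of them. Brendle, Brian, and Hamkins asked whether it can be smaller than the continuum. We show that it can: it is $\aleph_1$ in the iterated Sacks model. The proof factors the search for a subseries through a sequential composition, in the sense of Blass, of three relations. Two of them are classical. The third concerns pairs of disjoint subsets of $\omega$, and its norm is also a lower bound for $\text{ß}_i$. In addition, we prove in ZFC that the other two subseries numbers, $\text{ß}$ and $\text{ß}_o$, are equal, and we show that the rearrangement numbers $\mathfrak{rr}_i$ and $\mathfrak{rr}_f$ can differ.

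## 1. Introduction

A conditionally convergent series of real numbers can be spoiled by omitting some of its terms or by changing their order. No single set of indices and no single permutation spoils all such series. Asking how many are needed leads to several cardinal characteristics of the continuum.

The *subseries number* $\text{ß}$ of Brendle, Brian, and Hamkins [7] is the least size of a family $\mathcal A\subseteq\mathcal P(\omega)$ such that, for every conditionally convergent $\sum a_n$, some $A\in\mathcal A$ makes $\sum_{n\in A}a_n$ diverge. If the subseries must diverge to $+\infty$ or $-\infty$, one obtains $\text{ß}_i$. If it must oscillate, meaning that its partial sums have no limit in $[-\infty,+\infty]$, one obtains $\text{ß}_o$.

The *rearrangement number* $\mathfrak{rr}$ of Blass, Brendle, Brian, Hamkins, Hardy, and Larson [6] is the least size of a family of permutations such that every conditionally convergent series, rearranged by one of them, fails to converge to its original sum. Requiring an infinite sum gives $\mathfrak{rr}_i$, requiring a different finite sum gives $\mathfrak{rr}_f$, and allowing either gives $\mathfrak{rr}_{fi}$. For the other characteristics mentioned here, see [5].

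It is shown in [7] that $\mathfrak s,\mathbf{cov}(\mathcal N)\le\text{ß}\le\text{ß}_o\le\mathbf{non}(\mathcal M)$, that $\text{ß}_o\le\max\{\mathfrak b,\text{ß}\}$, and that $\mathbf{cov}(\mathcal M)\le\text{ß}_i$. It is shown in [6] that $\mathfrak d\le\mathfrak{rr}_{fi}$ and that each of $\mathfrak{rr}_i$ and $\mathfrak{rr}_f$ can be less than $\mathfrak c$. Rodrigues [13] recently proved $\mathfrak{rr}=\mathbf{non}(\mathcal M)$. Thus all of these cardinals except $\text{ß}_i$ are known to be consistently less than $\mathfrak c$.

Whether $\text{ß}_i<\mathfrak c$ is consistent was asked in [7], and this is our main problem. One sign of its difficulty is that there are four conditionally convergent series that no single set of indices sends simultaneously to infinite sums [8]. So one cannot add by forcing a set that handles all the series in the ground model.

We solve the problem with the sequential composition of relations, introduced by Blass [4] in Vojtáš's framework of Galois–Tukey connections [14]. This operation describes a solution obtained by asking several questions in turn, each depending on the earlier answers.

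Section 2 recalls this machinery and uses two questions to replace a series by short lists of approximations to its finite pieces.

Section 3 introduces the third question and its norm $\mathfrak x$. We prove there that
$$\mathfrak r\le\mathfrak x\le\text{ß}_i\le\max\{\mathfrak x,\mathbf{cof}(\mathcal N)\}.$$
The lower bound improves $\mathbf{cov}(\mathcal M)\le\text{ß}_i$. To our knowledge, no upper bound other than $\mathfrak c$ was available.

Section 4 computes $\mathfrak x$ in the iterated Sacks model and concludes that $\text{ß}_i=\aleph_1<\mathfrak c$ there.

Section 5 answers another question from [7] by proving $\text{ß}=\text{ß}_o$ in ZFC.

Section 6 applies the method to permutations. We prove $\mathfrak{rr}_i\le\max\{\mathfrak r,\mathbf{cof}(\mathcal N)\}$ and use this to obtain a model of $\mathfrak{rr}_{fi}=\mathfrak{rr}_i<\mathfrak{rr}_f$. Whether any two of these three cardinals can differ was left open in [6].

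## 2. Approximating a Series

A *relation* is a triple $\mathbf A=(A_-,A_+,A)$ with $A\subseteq A_-\times A_+$. We call elements of $A_-$ *challenges* and elements of $A_+$ *responses*, and we say that $y$ *meets* $x$ when $A(x,y)$. A set of responses is *adequate* if each challenge is met by one of its members. The *norm* $\Vert\mathbf A\Vert$ is the least size of an adequate set.

We need the sequential composition $\mathbf A;\mathbf B$ only as the domain of morphisms. As explained in [4, Section 4], a *morphism* $\mathbf A;\mathbf B\to\mathbf C$ amounts to three maps
$$\alpha:C_-\to A_-,\qquad\beta:C_-\times A_+\to B_-,\qquad\gamma:A_+\times B_+\to C_+$$
such that $\gamma(y,z)$ meets $x$ whenever $y$ meets $\alpha(x)$ and $z$ meets $\beta(x,y)$. The value $\beta(x,y)$ matters only when $y$ meets $\alpha(x)$, and we specify it only in that case. Since $\gamma$ has no access to $x$, it carries a product of adequate sets to an adequate set. Hence $\Vert\mathbf C\Vert\le\Vert\mathbf A\Vert\cdot\Vert\mathbf B\Vert$.

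We use three standard relations; see [1, 5].

- In $\mathbf D$, a challenge $f\in{}^\omega\omega$ is met by any $g\ge^*f$. The norm is $\mathfrak d$.
- In $\mathbf L$, the responses are sequences of sets $S(k)\subseteq\omega$ with $|S(k)|\le k$. Such a sequence meets $f\in{}^\omega\omega$ if $f(k)\in S(k)$ for all but finitely many $k$. By a theorem of Bartoszyński, the norm is $\mathbf{cof}(\mathcal N)$, which is at least $\mathfrak d$.
- In $\mathbf R$, a challenge $f\in{}^\omega2$ is met by any infinite set on which $f$ is eventually constant. The norm is $\mathfrak r$.

We identify a series with its sequence of terms. In the relation $\mathbf S_i$, a conditionally convergent series is met by any set on which it diverges to $+\infty$ or $-\infty$. Its norm is $\text{ß}_i$.

For a real vector $x$ indexed by natural numbers, put $x(F)=\sum_{n\in F}x_n$ whenever this sum has only finitely many nonzero terms. The vectors $|x|$, $x^+$, and $x^-$ are the coordinatewise absolute value, positive part, and negative part of $x$. We write $\Vert x\Vert_1=\sum_n|x_n|$.

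We want to cut a series into intervals on which its terms are small and its total variation is large, and then to list a few candidates for each piece. Put $H_k=2^{k+1}4^{k^2}$.

**Definition.** A *table* consists of a partition of $\omega$ into consecutive nonempty finite intervals $I_k$ and, for each $k$, a set $S_k$ of at most $k$ rational vectors indexed by $I_k$. Each $v\in S_k$ must satisfy
$$\Vert v\Vert_1\ge H_k\qquad\text{and}\qquad|v_n|\le4^{-k}\ \text{ for all }n\in I_k.$$
The table *approximates* a series $a$ if, for all but finitely many $k$, there is $v^k\in S_k$ with $\Vert(a\restriction I_k)-v^k\Vert_1\le4^{-k}$.

Let $\mathbf T$ be the relation in which a conditionally convergent series is met by the tables that approximate it.

**Proposition 1.** *There is a morphism $\mathbf D;\mathbf L\to\mathbf T$. Hence $\Vert\mathbf T\Vert\le\mathbf{cof}(\mathcal N)$.*

*Proof.* Given $a$, choose $f(n)>n$ so large that $|a|([n,f(n)))\ge H_n+1$ and that $|a_i|\le4^{-n-2}$ for all $i\ge f(n)$. This $f$ is the first challenge.

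From a response $g$, define $n_0=0$, $n_{k+1}=\max\{g(n_k),n_k+1\}$, and $I_k=[n_k,n_{k+1})$. Note that $n_k\ge k$. If $g\ge^*f$, then for all large $k$ we have $|a|(I_k)\ge H_k+1$ and $|a_i|\le4^{-k-1}$ on $I_k$. Choose rational vectors $v^k$ with $\Vert(a\restriction I_k)-v^k\Vert_1\le4^{-k-1}$. For large $k$, they satisfy the two requirements on entries of a table. The second challenge is $k\mapsto v^k$, with finite rational vectors coded by natural numbers.

Given a response $S$, let $S_k$ consist of those vectors coded in $S(k)$ that are indexed by $I_k$ and satisfy the two requirements. The resulting table depends only on $g$ and $S$. It approximates $a$ if both responses meet their challenges. $\square$

## 3. Divergence to Infinity

For each entry $v$ of a table, we can select a set of indices on which $v$ has a large sum. That set will also affect the other entries, and we do not know which entry is the right one. The following lemma arranges that each such effect is either negligible or large and of one sign.

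**Lemma.** *For every table, every $k$, and every $v\in S_k$, there is a set $F=F_{k,v}\subseteq I_k$ such that $|v|(F)\ge1$ and, for each $u\in S_k$,*

1. *$u$ is nonnegative throughout $F$ or negative throughout $F$, and*
2. *either $|u|(F)\ge1$ or $|u|(F)\le4^{-k}$.*

*Proof.* Put $m=4^k$. Classify the points of $I_k$ according to which members of $S_k$ are negative there. There are at most $2^k$ classes, so some class $C$ has $|v|(C)\ge2m^k$. Since the coordinates of $v$ have absolute value at most 1, we can successively choose $m^k$ disjoint sets $E\subseteq C$ with $1\le|v|(E)<2$. Call these sets *units*.

Begin with $F$ equal to the union of all the units. If some $u\in S_k$ has $1/m<|u|(F)<1$, divide the units of $F$ into $m$ equally numerous groups. Replace $F$ by the union of a group on which $|u|$ has least sum. Now $|u|(F)<1/m$, and this remains true as $F$ shrinks further.

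Each $u$ causes at most one such step, so there are at most $k$ steps. The divisions are therefore always possible, and at least one unit survives. The final $F$ is as required. $\square$

It remains to select infinitely many sets whose effects have one sign and only finitely many whose effects have the other. Sets with negligible effect may be selected freely. This task can be stated without mentioning series.

**Definition.** The challenges of the relation $\mathbf X$ are the pairs $(P,N)$ of disjoint subsets of $\omega$ with $P\cup N$ infinite. A set $X\subseteq\omega$ meets $(P,N)$ if exactly one of $X\cap P$ and $X\cap N$ is infinite. We put $\mathfrak x=\Vert\mathbf X\Vert$.

Every challenge is met by one of its own components, so $\mathfrak x\le\mathfrak c$.

**Proposition 2.** *There is a morphism $\mathbf T;\mathbf X\to\mathbf S_i$. Hence $\text{ß}_i\le\max\{\mathfrak x,\mathbf{cof}(\mathcal N)\}$.*

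*Proof.* Identify $\omega$ with the set of pairs $(k,v)$ in which $k\in\omega$ and $v$ is a finite rational vector. For each table, fix sets $F_{k,v}$ as in the lemma.

The first challenge is the given series $a$ itself. Suppose a table approximates it, with witnesses $v^k$ for $k\ge k_0$. The second challenge consists of
$$\begin{aligned}P&=\{(k,v):k\ge k_0,\ v\in S_k,\ v^k(F_{k,v})\ge1\},\\N&=\{(k,v):k\ge k_0,\ v\in S_k,\ v^k(F_{k,v})\le-1\}.\end{aligned}$$
These sets are disjoint, and their union contains $(k,v^k)$ for every $k\ge k_0$. From the table and a response $X$, we produce
$$A=\bigcup\{F_{k,v}:v\in S_k\text{ and }(k,v)\in X\}.$$

Suppose $X\cap P$ is infinite and $X\cap N$ is finite. For large $k$, no pair $(k,v)\in X$ lies in $N$. By the lemma, $v^k$ is then either nonnegative or of total variation at most $4^{-k}$ on each selected $F_{k,v}$. At most $k$ such sets are selected, so
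$$a^-(A\cap I_k)\le(k+1)4^{-k}.$$
Thus $\sum_{n\in A}a_n^-<\infty$.

As $X\cap P$ is infinite and each $S_k$ is finite, we also have $a^+(A\cap I_k)\ge1-4^{-k}$ for infinitely many $k$. So $\sum_{n\in A}a_n^+=\infty$, and the subseries diverges to $+\infty$. When $X\cap N$ is infinite and $X\cap P$ is finite, the symmetric argument gives $-\infty$. $\square$

We next show that $\mathfrak x$ is also a lower bound. It is easy to code $(P,N)$ into the signs of a series, but a subseries could then diverge merely because its gains outweigh its losses on average. To exclude this, we make one set of indices work for the same signs at two different scales.

**Proposition 3.** $\mathfrak x\le\text{ß}_i$.

*Proof.* We may assume that $\text{ß}_i<\mathfrak c$. Let $\mathcal A$ be adequate for $\mathbf S_i$ and of size $\text{ß}_i$.

Choose integers $M_k\ge(2+2\sum_{j<k}M_j)^{k+1}$. For each real $c>0$, the series $\sum_kM_k^{-c}$ converges, and $M_k^c>2\sum_{j<k}M_j$ for all large $k$. Partition $\omega$ into consecutive intervals $J_k$ of length $2M_k$. For $A\in\mathcal A$ and rational $q$, put
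$$t_k(A)=\sum_{n\in A\cap J_k}(-1)^n,\qquad X^\pm(A,q)=\{k:\pm t_k(A)\ge M_k^q\}.$$
Since $\text{ß}_i$ is infinite, there are at most $\text{ß}_i$ sets $X^\pm(A,q)$. We show that they form an adequate set for $\mathbf X$.

Given a challenge $(P,N)$, let $\varepsilon_k$ be $1$ on $P$, $-1$ on $N$, and $0$ elsewhere. For each real $\rho\in(0,1)$, define
$$a^\rho_n=(-1)^n\varepsilon_kM_k^{-\rho}\qquad(n\in J_k).$$
The terms tend to 0 and cancel in consecutive pairs, while $|a^\rho|(J_k)\ge2$ for $k\in P\cup N$. So $a^\rho$ converges conditionally.

As $|\mathcal A|<\mathfrak c$, there are $\rho<\rho'$ and one $A\in\mathcal A$ on which $a^\rho$ and $a^{\rho'}$ diverge to the same infinite sum. Interchanging $P$ and $N$ if necessary, assume this sum is $+\infty$. Fix a rational $q$ with $\rho<q<\rho'$, and write $t_k$ and $X^\pm$ for $t_k(A)$ and $X^\pm(A,q)$.

We have $a^{\rho'}(A\cap J_k)=\varepsilon_kt_kM_k^{-\rho'}$. If $|t_k|<M_k^q$ for all but finitely many $k\in P\cup N$, then these numbers are absolutely summable, contrary to the choice of $A$. Hence $(X^+\cup X^-)\cap(P\cup N)$ is infinite.

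If $k\in(X^+\cap N)\cup(X^-\cap P)$, then $\varepsilon_kt_k\le-M_k^q$. The sum of $a^\rho$ over $A\cap(J_0\cup\dots\cup J_k)$ is then at most
$$2\sum_{j<k}M_j-M_k^{q-\rho},$$
which is negative for large $k$. So $X^+\cap N$ and $X^-\cap P$ are finite. It follows that $X^+\cap P$ or $X^-\cap N$ is infinite, and accordingly $X^+$ or $X^-$ meets $(P,N)$. $\square$

**Proposition 4.** *We have $\mathfrak r\le\mathfrak x$. Moreover, if $\kappa$ is regular and uncountable and $\mathcal P(\omega)/\mathrm{fin}$ contains a strictly increasing sequence of length $\kappa$, then $\kappa\le\mathfrak x$.*

*Proof.* A set meeting the challenge $(Z,\omega\setminus Z)$ is infinite and is not split by $Z$. This proves the first assertion.

For the second, let $\langle T_\xi:\xi<\kappa\rangle$ be strictly increasing modulo finite sets, and let $\mathcal X\subseteq\mathcal P(\omega)$ have size less than $\kappa$. Call $X\in\mathcal X$ *bounded* if there is $\xi$ such that $X\cap(T_\eta\setminus T_\xi)$ is finite for all $\eta$. By regularity, one $\xi$ works for all bounded $X$.

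Using regularity twice more, choose $\zeta>\eta>\xi$ so that every unbounded $X\in\mathcal X$ has infinite intersection with both $P=T_\eta\setminus T_\xi$ and $N=T_\zeta\setminus T_\eta$. Every bounded $X$ has finite intersection with both. So no member of $\mathcal X$ meets $(P,N)$. $\square$

This rules out a familiar way of making a characteristic small. Start with Martin's axiom and $\mathfrak c=\aleph_2$, so that $\mathcal P(\omega)/\mathrm{fin}$ has an increasing sequence of length $\omega_2$. That sequence survives, so $\text{ß}_i\ge\aleph_2$ in every ccc extension. In particular, a finite support iteration of length $\omega_1$, alternating amoeba forcing with Mathias forcing relative to an ultrafilter, gives a model of
$$\mathfrak r=\mathbf{cof}(\mathcal N)=\aleph_1<\text{ß}_i.\tag{$*$}$$
Thus $\mathfrak x$ cannot be replaced by $\mathfrak r$ in Proposition 2.

## 4. The Sacks Model

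Assume CH in the ground model $V$. Let $\mathbb S_\alpha$ be the countable support iteration of Sacks forcing of length $\alpha$. Let $G$ be generic for $\mathbb S_{\omega_2}$, and let $G_\alpha$ be its restriction to $\mathbb S_\alpha$. Stronger conditions are smaller.

For a perfect tree $T$ and $s\in{}^n2$, let $T_s$ be the subtree obtained by following the directions in $s$ at the first $n$ splitting nodes encountered. Let $p$ be a condition, let $F\subseteq\omega_2$ be finite, and let $\sigma:F\to{}^n2$. The condition $p*\sigma$ is obtained by replacing $p(\gamma)$ with a name for $p(\gamma)_{\sigma(\gamma)}$, for each $\gamma\in F$. As $\sigma$ varies, these conditions form a finite maximal antichain below $p$.

We write $q\le_{F,n}p$ if $q\le p$ and, for all $\gamma\in F$ and $s\in{}^n2$, the condition $q\restriction\gamma$ forces $q(\gamma)_s\subseteq p(\gamma)_s$. This relation is transitive, and it implies $q*\sigma\le p*\sigma$ for every $\sigma$.

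We use the following facts, due to Baumgartner and Laver [2]. For the value of $\mathbf{cof}(\mathcal N)$, see also [5, Section 11.5].

- **(S1)** Cardinals are preserved, and $V[G]$ satisfies $\mathbf{cof}(\mathcal N)=\aleph_1<\mathfrak c=\aleph_2$. Every real of $V[G]$ lies in some $V[G_\alpha]$ with $\alpha<\omega_2$, and these intermediate models satisfy CH.
- **(S2)** For $\alpha<\omega_2$, every selective ultrafilter of $V[G_\alpha]$ generates an ultrafilter in $V[G]$.
- **(S3)** If $D$ is open and dense below $p$, then for all $F$ and $n$ there is $q\le_{F,n}p$ with $q*\sigma\in D$ for every $\sigma:F\to{}^n2$.
- **(S4)** If $p_{j+1}\le_{F_j,j}p_j$ for all $j$, where the finite sets $F_j$ increase and their union includes the supports of all the $p_j$, then the $p_j$ have a common extension.

Our plan is to meet each challenge $(P,N)$ by a set from $V$. We look at the first stage where one of the two sets, say $P$, has an infinite subset $L$. (Arguments based on a least stage are common in this model; compare the treatment of continuous colorings in [9].) The next lemma lets us put a new number into $L$ on one piece of a condition while keeping it out of $N$ on all the pieces.

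**Lemma.** *Let $\alpha<\omega_2$. Let $\dot L$ be an $\mathbb S_\alpha$-name and $\dot N$ an $\mathbb S_{\omega_2}$-name for subsets of $\omega$. Suppose $p$ forces that $\dot L$ is infinite and disjoint from $\dot N$, and that $\dot N$ has no infinite subset in $V[G_\beta]$ for any $\beta<\alpha$. Then for every finite $F\subseteq\omega_2$, all $n,m\in\omega$, and every $\sigma:F\to{}^n2$, there are $k>m$ and $q\le_{F,n}p$ such that*
$$q*\sigma\Vdash k\in\dot L\qquad\text{and}\qquad q\Vdash k\notin\dot N.$$

*Proof.* We use induction on $|F|$, for all $p$ and $m$ simultaneously.

If $F\cap\alpha=\emptyset$, extend $p\restriction\alpha$ to force some particular $k>m$ into $\dot L$, and leave the other coordinates of $p$ unchanged. The resulting $q$ works because $\dot L$ and $\dot N$ are forced to be disjoint.

Otherwise, let $\gamma=\min F<\alpha$. Put $F'=F\setminus\{\gamma\}$, $\sigma'=\sigma\restriction F'$, and $p^0=p*(\sigma\restriction\{\gamma\})$. Call a pair $(k,q^0)$ a *witness* if
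$$q^0\le_{F',n}p^0,\qquad q^0*\sigma'\Vdash k\in\dot L,\qquad q^0\Vdash k\notin\dot N.$$
Let $\dot K$ be the $\mathbb S_\gamma$-name for the set of those $k$ that have a witness $(k,q^0)$ with $q^0\restriction\gamma\in G_\gamma$.

For any $r\le p\restriction\gamma$, the induction hypothesis applies to the condition obtained from $p^0$ by replacing its part below $\gamma$ with $r$. It yields witnesses with $q^0\restriction\gamma\le r$ and with $k$ arbitrarily large. Therefore $p\restriction\gamma$ forces that $\dot K$ is infinite.

By CH in $V[G_\gamma]$, there is an $\mathbb S_\gamma$-name $\dot{\mathcal U}$ that $p\restriction\gamma$ forces to be a selective ultrafilter containing $\dot K$. Since $\gamma<\alpha$, the condition $p$ forces that no member of $\dot{\mathcal U}$ is a subset of $\dot N$. By (S2), it forces that some member of $\dot{\mathcal U}$ is disjoint from $\dot N$.

Now (S3) provides $p'\le_{F,n}p$ and $\mathbb S_\gamma$-names $\dot Y_\tau$, for $\tau:F\to{}^n2$, such that
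$$p'*\tau\Vdash\dot Y_\tau\in\dot{\mathcal U}\text{ and }\dot Y_\tau\cap\dot N=\emptyset.$$
Let $\dot Y$ name the intersection of these finitely many sets. Then $p'\Vdash\dot Y\cap\dot N=\emptyset$. All the conditions $p'*\tau$ have the same restriction $p'\restriction\gamma$, so this restriction forces $\dot Y\in\dot{\mathcal U}$. In particular, it forces that $\dot Y\cap\dot K$ is infinite.

Hence there are a witness $(k,q^0)$ with $k>m$ and a common extension $r\in\mathbb S_\gamma$ of $p'\restriction\gamma$ and $q^0\restriction\gamma$ such that $r\Vdash k\in\dot Y$. Define $q$ as follows. Its restriction to $\gamma$ is $r$, and $q(\gamma)$ names
$$q^0(\gamma)\cup\bigcup\{p'(\gamma)_s:s\in{}^n2,\ s\ne\sigma(\gamma)\}.$$
For $\xi>\gamma$, let $q(\xi)$ name $q^0(\xi)$ if the generic real at stage $\gamma$ is a branch of $p(\gamma)_{\sigma(\gamma)}$, and $p'(\xi)$ otherwise.

The condition $r$ forces $q^0(\gamma)\subseteq p(\gamma)_{\sigma(\gamma)}$ and $p'(\gamma)_s\subseteq p(\gamma)_s$. So it forces that $q(\gamma)_{\sigma(\gamma)}=q^0(\gamma)$ and that $q(\gamma)_s=p'(\gamma)_s$ for the other $s$. Together with $q^0\le_{F',n}p^0$ and $p'\le_{F,n}p$, this gives $q\le_{F,n}p$. It also gives $q*\sigma\le q^0*\sigma'$, so $q*\sigma\Vdash k\in\dot L$.

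Finally, consider the $2^n$ pieces $q*\{(\gamma,s)\}$ of $q$. The piece with $s=\sigma(\gamma)$ extends $q^0$ and so forces $k\notin\dot N$. Every other piece extends both $r$ and $p'$, so it forces $k\in\dot Y$ and $\dot Y\cap\dot N=\emptyset$. Thus $q\Vdash k\notin\dot N$. $\square$

We can now answer the main question.

**Proposition 5.** *In the iterated Sacks model, $\mathcal P(\omega)\cap V$ is adequate for $\mathbf X$. Consequently, that model satisfies $\text{ß}_i=\aleph_1<\mathfrak c$.*

*Proof.* Let $\bar p$ force that $(\dot P,\dot N)$ is a challenge of $\mathbf X$. Let $\alpha$ be the least ordinal such that some extension of $\bar p$ forces that $\dot P$ or $\dot N$ has an infinite subset in $V[G_\alpha]$. By (S1), $\alpha<\omega_2$.

Interchanging the two names if necessary, choose $p_0\le\bar p$ and an $\mathbb S_\alpha$-name $\dot L$ that $p_0$ forces to be an infinite subset of $\dot P$. By the minimality of $\alpha$, the hypotheses of the lemma hold for $p_0$ and all its extensions.

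We construct conditions $p_j$ and finite sets $F_j$ as in (S4), choosing the $F_j$ by the usual bookkeeping. Given $p_j$ and $F_j$, apply the lemma successively for all $\sigma:F_j\to{}^j2$. This produces $p_{j+1}\le_{F_j,j}p_j$ and numbers $k_{j,\sigma}>j$ such that, for every $\sigma$,
$$p_{j+1}*\sigma\Vdash k_{j,\sigma}\in\dot L\qquad\text{and}\qquad p_{j+1}\Vdash k_{j,\sigma}\notin\dot N.$$
Let $X\in V$ be the set of all the $k_{j,\sigma}$, and let $q$ extend all the $p_j$. Then $q\Vdash X\cap\dot N=\emptyset$. For each $j$, a generic filter containing $q$ contains one of the conditions $p_{j+1}*\sigma$. So $q$ also forces that $X\cap\dot P$ is infinite.

The first assertion follows by density. It gives $\mathfrak x\le\aleph_1$, and the second assertion follows from (S1) and Proposition 2. $\square$

This proof gives $\mathfrak c=\aleph_2$. We do not know whether $\text{ß}_i=\aleph_1$ is consistent with a larger continuum.

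## 5. Oscillation

We turn to the comparison of $\text{ß}$ with $\text{ß}_o$. The known inequality $\text{ß}_o\le\max\{\mathfrak b,\text{ß}\}$ of [7] also has a proof by three successive questions, which we recall first.

Given a conditionally convergent $a$, ask for a set $A$ on which it diverges. If the subseries oscillates, we are done. Otherwise $a$ diverges to opposite infinite sums on $A$ and on its complement. Choose $g(n)$ so that, for all $m\ge g(n)$, the numbers $a([n,m)\cap A)$ and $a([n,m)\setminus A)$ have the signs of these respective infinite sums and exceed $n+|a|([0,n))$ in absolute value.

Next ask for a partition into intervals $J_k=[j_k,j_{k+1})$ for which $Y=\{k:j_{k+1}\ge g(j_k)\}$ is infinite. There is an adequate set of $\mathfrak b$ responses to this question [5, Theorem 2.10]. Finally, ask for a set $Z$ that splits $Y$. Then $a$ oscillates on
$$\bigcup_{k\in Z}(J_k\cap A)\ \cup\ \bigcup_{k\notin Z}(J_k\setminus A).$$
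So $\text{ß}_o\le\max\{\text{ß},\mathfrak b,\mathfrak s\}$. Here $\mathfrak s$ can be omitted because $\mathfrak s\le\text{ß}$: the alternating harmonic series, placed on an infinite set, converges on every set that does not split that set.

The case left open is $\text{ß}<\mathfrak b$, which occurs in the Laver model [7]. For the next two lemmas, assume $\text{ß}<\mathfrak b$. Fix a Boolean subalgebra $\mathcal A$ of $\mathcal P(\omega)$, of size $\text{ß}$, such that every conditionally convergent series diverges on some member of $\mathcal A$. We shall show that $\mathcal A$ itself witnesses $\text{ß}_o\le\text{ß}$.

The first lemma is a quantitative form of the absence of finitely supported Josefson–Nissenzweig sequences, a property studied in [12].

**Lemma.** *There is $\delta>0$ with the following property. If $x^k$, for $k\in\omega$, are finitely supported vectors with $\Vert x^k\Vert_1=1$ and $\min\operatorname{supp}x^k\to\infty$, then $\limsup_k|x^k(B)|>\delta$ for some $B\in\mathcal A$.*

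*Proof.* Suppose not. For each $j$, choose a sequence $\langle x^{j,k}:k\in\omega\rangle$ that is a counterexample for $\delta=2^{-j}$. For $B\in\mathcal A$, choose $f_B(j)$ so that $|x^{j,k}(B)|\le2^{1-j}$ whenever $k\ge f_B(j)$. As $|\mathcal A|<\mathfrak b$, one function $f$ eventually dominates all the $f_B$.

Choose $k_j\ge f(j)$ recursively so that the support of $y^j=x^{j,k_j}$ lies entirely beyond the supports of the earlier $y^i$. Put $a=\sum_jy^j/(j+1)$. Then $\sum_n|a_n|=\infty$.

For each $B\in\mathcal A$, the series $\sum_jy^j(B)/(j+1)$ converges, and any part of the $j$-th support contributes at most $1/(j+1)$ in absolute value. So $\sum_{n\in B}a_n$ converges. This holds in particular for $B=\omega$, so $a$ is conditionally convergent, and we have contradicted the choice of $\mathcal A$. $\square$

Fix such a $\delta$. We next show that $\mathcal A$ separates probability vectors almost completely. The tool is the classical Hellinger affinity of two measures.

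**Lemma.** *Let $p^k$, for $k\in\omega$, be nonnegative vectors with pairwise disjoint finite supports and $\Vert p^k\Vert_1=1$. For each $\varepsilon>0$, there is $B\in\mathcal A$ such that $p^k(B)>1-\varepsilon$ for infinitely many $k$ and $p^k(B)<\varepsilon$ for infinitely many $k$.*

*Proof.* Regard the $p^k$ as points of the compact space $[0,1]^{\mathcal A}$. Let $M$ be the nonempty set of cluster points of this sequence. Its members are finitely additive probability measures on $\mathcal A$. Put
$$h=\inf\sum_{Q\in\mathcal Q}\sqrt{\mu(Q)\nu(Q)},$$
where $\mu$ and $\nu$ range over $M$, and $\mathcal Q$ ranges over the finite partitions of $\omega$ into members of $\mathcal A$.

It suffices to prove $h=0$. Indeed, suppose the displayed sum is less than $\varepsilon$, and let $B$ be the union of those $Q\in\mathcal Q$ with $\mu(Q)\ge\nu(Q)$. Then
$$\mu(\omega\setminus B)+\nu(B)=\sum_{Q\in\mathcal Q}\min\{\mu(Q),\nu(Q)\}<\varepsilon,$$
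and $B$ is as required because $\mu$ and $\nu$ are cluster points.

Suppose that $h>0$, and choose $\eta>0$ with $\sqrt{8\eta}<2h\delta$. Choose $\mu$, $\nu$, and $\mathcal Q$ so that the numbers $w_Q=\sqrt{\mu(Q)\nu(Q)}$ have sum $w<h+\eta$. Note that $h\le w\le1$. From now on, sums over $Q$ range over the members of $\mathcal Q$ with $w_Q>0$.

As $\mathcal Q$ is finite, there are increasing sequences $k_i$ and $l_i$, with $k_i\ne l_i$, such that $p^{k_i}(Q)\to\mu(Q)$ and $p^{l_i}(Q)\to\nu(Q)$ for all $Q\in\mathcal Q$. Define vectors
$$z^i=\sum_Qw_Q\,1_Q\cdot\left(\frac{p^{k_i}}{\mu(Q)}-\frac{p^{l_i}}{\nu(Q)}\right).$$
Since the $p^k$ have disjoint supports, $\Vert z^i\Vert_1\to2w\ge2h$ and $\min\operatorname{supp}z^i\to\infty$.

Fix $C\in\mathcal A$, and consider a subsequence along which $z^i(C)$ converges. Let $(\mu',\nu')$ be a cluster point of the pairs $(p^{k_i},p^{l_i})$ along this subsequence. Then $\mu',\nu'\in M$, and they agree with $\mu,\nu$, respectively, on $\mathcal Q$. The limit of $z^i(C)$ along the subsequence is $\sum_Qw_Q(u_Q-v_Q)$, where
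$$u_Q=\frac{\mu'(C\cap Q)}{\mu(Q)},\qquad v_Q=\frac{\nu'(C\cap Q)}{\nu(Q)}.$$
Apply the definition of $h$ to $\mu'$, $\nu'$, and the refinement of $\mathcal Q$ by $C$. We obtain
$$h\le\sum_Qw_Q\left(\sqrt{u_Qv_Q}+\sqrt{(1-u_Q)(1-v_Q)}\right).$$
For $u,v\in[0,1]$, we have
$$1-\sqrt{uv}-\sqrt{(1-u)(1-v)}=\tfrac12(\sqrt u-\sqrt v)^2+\tfrac12(\sqrt{1-u}-\sqrt{1-v})^2\ge\tfrac18(u-v)^2.$$
Hence $\sum_Qw_Q(u_Q-v_Q)^2\le8(w-h)<8\eta$. The Cauchy–Schwarz inequality gives $|\sum_Qw_Q(u_Q-v_Q)|\le\sqrt{8\eta}$.

It follows that, for every $C\in\mathcal A$,
$$\limsup_i\frac{|z^i(C)|}{\Vert z^i\Vert_1}\le\frac{\sqrt{8\eta}}{2h}<\delta.$$
This contradicts the choice of $\delta$. $\square$

**Proposition 6.** $\text{ß}=\text{ß}_o$.

*Proof.* Clearly $\text{ß}\le\text{ß}_o$, and we have recalled the converse when $\mathfrak b\le\text{ß}$. So assume $\text{ß}<\mathfrak b$, and let $\mathcal A$ and $\delta$ be as above.

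Given a conditionally convergent $a$, partition $\omega$ into intervals $J_k=[j_k,j_{k+1})$ so that $T_k=|a|(J_k)$ satisfies
$$T_k\ge(k+1)\bigl(1+|a|([0,j_k))\bigr).$$
Put $x^k=1_{J_k}\cdot a/T_k$. Then $\Vert x^k\Vert_1=1$, and $x^k(\omega)\to0$ because $a$ converges.

By the first lemma, some $A\in\mathcal A$ has $|x^k(A)|>\delta$ infinitely often. Replacing $A$ by its complement if necessary, we obtain an infinite set $Y$ such that
$$x^k(A)>\delta/2\quad\text{and}\quad x^k(\omega\setminus A)<-\delta/2\qquad(k\in Y).$$
Apply the second lemma to $\langle|x^k|:k\in Y\rangle$ with $\varepsilon=\delta/4$, obtaining $B$. Let $C\in\mathcal A$ agree with $A$ on $B$ and with $\omega\setminus A$ outside $B$.

For the infinitely many $k\in Y$ with $|x^k|(B)>1-\delta/4$, we have $x^k(C)>\delta/4$. For the infinitely many $k\in Y$ with $|x^k|(B)<\delta/4$, we have $x^k(C)<-\delta/4$. Also,
$$\bigl|a(C\cap[0,j_{k+1}))-T_kx^k(C)\bigr|\le\frac{T_k}{k+1},$$
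and $T_k\to\infty$. So the partial sums of $a$ on $C$ are unbounded both above and below. Thus $\text{ß}_o\le|\mathcal A|=\text{ß}$. $\square$

## 6. Rearrangements

A subseries must take its terms in their original order, which is why the sets in Section 3 had to carry terms of one sign. A permutation can interleave positive and negative terms. This extra freedom allows us to use $\mathbf R$ in place of $\mathbf X$ as the third question.

We use the Steinitz lemma, in the form proved in [10]: finitely many vectors of norm at most $c$ in a $d$-dimensional normed space, with sum 0, can be ordered so that every partial sum has norm at most $dc$. (The Steinitz lemma is also used in [6].)

Fix a table and a nonempty $E\subseteq I_k$. Apply the Steinitz lemma, in the supremum norm, to the vectors $(v_n)_{v\in S_k}$ for $n\in E$, after subtracting their mean. We obtain an ordering of $E$ in which each initial segment $E'$ satisfies
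$$|v(E')-\theta v(E)|\le2k4^{-k}\qquad\text{for all }v\in S_k,\text{ where }\theta=|E'|/|E|.$$
Call such an ordering *balanced*. If the table approximates $a$, then for all large $k$ every balanced ordering satisfies
$$|a(E')-\theta a(E)|\le(2k+2)4^{-k}\le1.\tag{$**$}$$

We also need one set on which all the entries of $S_k$ have large sums. The rounding step in its construction is the linear algebra argument familiar from [3].

**Lemma.** *For every table and every $k$, there is $F_k\subseteq I_k$ with $|v(F_k)|\ge1$ for all $v\in S_k$.*

*Proof.* We may assume $S_k\ne\emptyset$, so $k\ge1$. For each $v\in S_k$, choose $E_v\subseteq I_k$ with $|v(E_v)|\ge H_k/2$. Choose numbers $t_v\in[0,1]$ independently and uniformly at random, and put
$$u=\frac1k\sum_{v\in S_k}t_v1_{E_v}\in[0,1]^{I_k}.$$
The inner product $\langle u,v\rangle$ is an affine function of $t_v$ whose slope has absolute value at least $H_k/(2k)$. So the probability that $|\langle u,v\rangle|<2$ is at most $8k/H_k<1/k$. We can therefore fix $u$ with $|\langle u,v\rangle|\ge2$ for all $v\in S_k$.

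Take a vertex of the nonempty polytope
$$\{u'\in[0,1]^{I_k}:\langle u',v\rangle=\langle u,v\rangle\text{ for all }v\in S_k\}.$$
At most $k$ of its coordinates lie strictly between 0 and 1. Let $F_k$ be the set of indices where it equals 1. Then $|v(F_k)-\langle u,v\rangle|\le k4^{-k}<1$ for all $v\in S_k$. $\square$

**Proposition 7.** $\mathfrak{rr}_i\le\max\{\mathfrak r,\mathbf{cof}(\mathcal N)\}$.

*Proof.* We describe a morphism from $\mathbf T;\mathbf R$ to the relation defining $\mathfrak{rr}_i$. For each table, fix sets $F_k$ as in the lemma and balanced orderings of the subsets of each $I_k$.

The first challenge is the given series $a$. If the table approximates $a$, then $|a(F_k)|\ge1/2$ for all large $k$. The second challenge records, for each $k$, whether $a(F_k)>0$.

Let the response be $Y=\{l_0<l_1<\cdots\}$, and put $Y_k=\{l\in Y:k<l\le l_{2k+1}\}$. Then $|Y_k|\ge k+1$. We enumerate $\omega$ without repetitions, in rounds $k=0,1,\dots$.

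- In the first half of round $k$, list the sets $F_l$ with $l\in Y_k$ that have not yet been listed, one after another, each in its balanced order.
- In the second half, list the rest of $I_k$. Use the natural order if no element of $I_k$ has been listed. Otherwise the rest is $I_k\setminus F_k$, and we use its balanced order.

This permutation depends only on the table and $Y$. At the end of round $k$, the listed set is
$$I_0\cup\dots\cup I_k\cup\bigcup_{l\in Y_k}F_l.$$

Suppose both responses meet their challenges. By symmetry, assume $a(F_l)\ge1/2$ for all large $l\in Y$. Since $a$ converges, there is $K$ with $|a(J)|\le K$ for every finite interval $J$. Let $k$ be large.

At the beginning of round $k$, the sum of the listed terms is at least $k/2-K$. By $(**)$, it stays at least $k/2-K-1$ throughout the first half of the round.

During the second half, the listed set consists of $I_0\cup\dots\cup I_{k-1}$, the sets $F_l$ for $l\in Y_k$, and some $E\subseteq I_k$. If the natural order is being used, then $E$ is an interval and $a(E)\ge-K$. Otherwise $k\in Y$, and $(**)$ gives, for some $\theta\in[0,1]$,
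$$a(E)\ge(1-\theta)a(F_k)+\theta a(I_k)-1\ge-K-1.$$
So every partial sum in round $k$ is at least $k/2-2K-1$. The rearranged series diverges to $+\infty$, and the proposition follows from Proposition 1. $\square$

The maps in Propositions 1, 2, and 7 can be taken to be Borel, by always choosing the first suitable finite object in a fixed enumeration. In contrast, there is no Borel morphism $\mathbf T;\mathbf R\to\mathbf S_i$. By the absoluteness argument of [4, Section 2], it would remain a morphism in a forcing extension satisfying $(*)$. Proposition 7 also shows that such an extension satisfies $\mathfrak{rr}_i<\text{ß}_i$.

The bound in Proposition 7 fails for $\mathfrak{rr}_f$. Multiplying a tail of a series by a positive constant has no effect on divergence to infinity, but it multiplies any finite change of the sum by that constant. We exploit this with a generic real whose finite modifications are equally generic.

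Regard $\mathcal P(\omega)$ as a compact group under symmetric difference, written $+$. The conditions of *$E_0$-forcing* [15, Section 4.7.1] are the sets
$$[x;b_0,b_1,\dots]=\Bigl\{x+\bigcup_{n\in J}b_n:J\subseteq\omega\Bigr\},$$
ordered by inclusion. Here $x\subseteq\omega$, and the *blocks* $b_n$ are nonempty finite sets with $\max b_n<\min b_{n+1}$. Translation by a finite set is an automorphism of this forcing.

We recall its fusion argument. Given a condition as above, an open dense set $D$, and $n\in\omega$, choose a condition $r\subseteq[x;b_n,b_{n+1},\dots]$ such that $r+h\in D$ for all $2^n$ unions $h$ of blocks among $b_0,\dots,b_{n-1}$. The union of these translates is a stronger condition with the same first $n$ blocks, partitioned into $2^n$ relatively clopen members of $D$. Repeating this with increasing $n$ shows, as for Sacks forcing, that the forcing is proper, has the Sacks property, and has continuous reading of names.

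The following preservation fact is essentially known (compare [15]). We include a proof for completeness.

**Lemma.** *Every selective ultrafilter $\mathcal U$ generates an ultrafilter after $E_0$-forcing.*

*Proof.* Let $p=[x;b_0,b_1,\dots]$ force $\dot Z\subseteq\omega$. We may assume that $p$ forces $\dot Z$ to be the value at the generic real of a continuous map $f:p\to\mathcal P(\omega)$.

Color each nonempty finite union $h$ of blocks according to whether $f(x+h)\in\mathcal U$. By Hindman's theorem [11], there is a block sequence $c_0,c_1,\dots$ of such unions, all of whose nonempty finite unions have the same color. Put $y=x+c_0$. Complementing $\dot Z$ and $f$ if necessary, we have $f(y+h)\in\mathcal U$ for every finite union $h$ of $c_1,c_2,\dots$, including the empty union.

Consider the game in which the first player plays sets $A_n\in\mathcal U$ and the second chooses $k_n\in A_n$. Since $\mathcal U$ is selective, every strategy of the first player admits a play with $\{k_n:n\in\omega\}\in\mathcal U$ [1, Section 4.5].

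We describe a strategy that also chooses a subsequence $d_0,d_1,\dots$ of $c_1,c_2,\dots$. At move $n$, play $A_n=\bigcap_hf(y+h)$, where $h$ ranges over the $2^n$ unions of $d_0,\dots,d_{n-1}$. After $k_n$ is chosen, use continuity to choose $d_n$ so far out that $k_n\in f(z)$ whenever $z\in p$ agrees with one of these $y+h$ below $\min d_n$.

Take a play with $W=\{k_n:n\in\omega\}\in\mathcal U$. Then $W\subseteq f(z)$ for all $z\in[y;d_0,d_1,\dots]$. So this extension of $p$ forces $W\subseteq\dot Z$. $\square$

**Proposition 8.** *The countable support iteration of $E_0$-forcing of length $\omega_2$, over a model of CH, forces*
$$\mathfrak{rr}_{fi}=\mathfrak{rr}_i=\aleph_1<\mathfrak{rr}_f=\mathfrak c=\aleph_2.$$

*Proof.* As usual, the iteration preserves cardinals and makes $\mathfrak c=\aleph_2$, and any $\aleph_1$ reals of the extension lie in one intermediate model. Countable support iterations of proper forcings preserve the Sacks property, and they preserve a given P-point if every iterand does [1, Chapter 6]. The Sacks property gives $\mathbf{cof}(\mathcal N)=\aleph_1$.

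Fix a selective ultrafilter in the ground model. If it generates a P-point at some stage, then that P-point is selective, because the extension so far is ${}^\omega\omega$-bounding. By the lemma and properness, the next iterand preserves it. By induction, it generates an ultrafilter in the final model, so $\mathfrak r=\aleph_1$. Proposition 7 now gives $\mathfrak{rr}_{fi}=\mathfrak{rr}_i=\aleph_1$.

To evaluate $\mathfrak{rr}_f$, partition $\omega$ into consecutive intervals $J_k$ of length $2(k+1)2^{2^k}$. For $x\subseteq\omega$, put
$$e(x,k)=\sum_{i\in x,\ i<k}2^i,\qquad a^x_n=\frac{(-1)^n\,2^{-e(x,k)}}{k+1}\quad(n\in J_k).$$
The terms of $a^x$ tend to 0 and cancel in consecutive pairs. As $e(x,k)<2^k$, we have $|a^x|(J_k)\ge2$. So $a^x$ converges conditionally, with sum 0.

If $b$ is finite and nonempty, then $e(x,k)-e(x+b,k)$ is eventually equal to a fixed integer $j\ne0$. Thus $a^{x+b}-2^ja^x$ has finite support and sum 0. If a permutation rearranges $a^x$ to a finite sum $s$, it therefore rearranges $a^{x+b}$ to the sum $2^js$.

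Work in an intermediate model, let $\pi$ be a permutation in it, and let $\dot g$ name the next generic real. Suppose some condition forces that $\pi$ rearranges $a^{\dot g}$ to a finite nonzero sum. Then there are a rational $t>0$ and a condition $p=[x;b_0,b_1,\dots]$ forcing that the absolute value of this sum lies in $(t,2t)$.

Translation by $b_0$ fixes $p$. So if $g$ is generic below $p$, then so is $g+b_0$. The rearranged sums of $a^g$ and $a^{g+b_0}$ then both have absolute value in $(t,2t)$. This is impossible, since their ratio is $2^j$ with $j\ne0$.

Hence no permutation of the intermediate model rearranges $a^g$ to a different finite sum, and this remains true in the final model. Any $\aleph_1$ permutations lie in such an intermediate model, so $\mathfrak{rr}_f=\aleph_2$. $\square$

Proposition 8 separates $\mathfrak{rr}_f$ from both $\mathfrak{rr}_i$ and $\mathfrak{rr}_{fi}$. We have not determined whether $\mathfrak{rr}_{fi}<\mathfrak{rr}_i$ is consistent.
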